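\documentclass[10pt]{article}

\usepackage{amssymb,latexsym,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newenvironment{Proof}{\par\medskip\noindent{\em Proof. }}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{sl}}
\newcommand{\aff}{\mathfrak{a}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{\bf Nonsolvable Lie algebras of small dimension:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
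\maketitle

\begin{abstract}
We give a short proof of Strade's classification of the nonsolvable Lie algebras of dimension $\le6$ over a finite field, and correct the 6-dimensional lists in characteristics 2 and 3.
\end{abstract}

\section{Introduction}

Complete lists of small Lie algebras over finite fields are a basic source of examples. The solvable algebras of dimension $\le4$ were determined by Patera and Zassenhaus (\cite{PZ}) and de Graaf (\cite{G}), and Vaughan-Lee (\cite{VL}) treated simple algebras of low dimension over $\F_2$. The nonsolvable algebras of dimension $\le6$ over an arbitrary finite field were classified by Strade (\cite{St}), and we know of no other proof of his result. It rests on the classification of the simple algebras having a Cartan subalgebra of toral rank one, on Block's theorem about differentiably simple algebras, and on Jacobson's description of the forms of the Witt algebra. The extensions by the radical are then normalised one by one.

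The proof given here needs none of these three theorems and very little computation. It covers every finite field and includes the irredundancy of the lists. It also shows that the theorem cannot be proved exactly as stated in \cite{St}. In dimension 6 and characteristics 2 and 3, some algebras are missing there, two are listed twice, and one table violates the Jacobi identity. We prove the corrected classification (Theorems \ref{simple3}, \ref{dim45}, \ref{even} and \ref{odd}) and exhibit each discrepancy at the end of the paper. In all other cases the lists agree. Our references to \cite{St} are to the arXiv version of January 2006; we have not compared the printed version.

\bigskip

Throughout, $k$ is a field with $q$ elements and characteristic $p$, and $k'$ is its quadratic extension. The last term of the derived series of $L$ is $L^{(\infty)}$, and $\Out L:=\Der L/\ad L=H^1(L,L)$. The nonabelian 2-dimensional algebra is $\aff$. It is centreless and has only inner derivations. For $p=5$ the Witt algebra $W=W(1;\underline1)$ is the simple algebra with basis $e_{-1},\dots,e_3$ and
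$$[e_i,e_j]=(j-i)e_{i+j}\qquad(e_l:=0\text{ for }l>3).$$
Weight spaces are always generalised eigenspaces. A perfect algebra acts by matrices of trace 0 on each module. In particular its 1-dimensional ideals are central.

We use the following textbook facts (\cite{J}, \cite{SF}). Over an algebraically closed field the Fitting null component of a regular element is nilpotent, and Lie's theorem holds for modules of dimension $<p$. A simple algebra is central simple over its centroid, and a central simple algebra stays simple under field extension. For $p>2$ the irreducible restricted $\s(2)$-modules are determined by their dimension. We also need three formal properties of the cohomology of a Lie algebra $G$ with values in a module $M$.
\begin{enumerate}
\item[(H1)] Each $x\in G$ acts trivially on $H^*(G,M)$, by Cartan's homotopy formula. So the cochains of $x$-weight 0 compute the cohomology.
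\item[(H2)] If a central element of $U(G)$ without constant term is invertible on $M$, then $H^*(G,M)={\rm Ext}^*_{U(G)}(k,M)=0$. Indeed, it acts on this space both as zero and bijectively.
\item[(H3)] If $G$ is perfect of dimension 3, the exterior product is a perfect pairing $H^2(G,M)\times H^1(G,M^*)\to\Lambda^3G^*\cong k$ (cf.\ \cite{Ha}). Indeed, the differential $\Lambda^2G^*\to\Lambda^3G^*$ vanishes because $\tr\ad=0$, so the complexes for $M$ and $M^*$ are dual to each other.
\end{enumerate}

\bigskip

The proof has three steps. A trace argument shows that a simple algebra of dimension $4$, $5$ or $6$ over an algebraically closed field has a subalgebra of codimension 1, and this forces it to be $W$. Next we show that the 3-dimensional simple algebra has nonzero first or second cohomology in only two small irreducible modules. In both cases these groups are planes on which $\SL(2,k)$ is transitive on nonzero vectors, which replaces the normalisations of \cite{St}. Finally we build $L$ from $L^{(\infty)}$ rather than from its radical. Either $L$ is perfect, or $L^{(\infty)}$ is centreless and $L$ is a fibre product.

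Several ingredients have earlier sources. Lemma \ref{codim} is a small case of the theory of subalgebras of codimension 1 (\cite{A}, \cite{V}). Its calculation occurs for $p=2$ in \cite{St}, as does the standard ideal that opens the proof of Theorem \ref{closed}. The normal form in Proposition \ref{modules} and the action of $\SL(2,k)$ for $p=2$ are also in \cite{St}. The modules and cohomology of $\s(2)$ are well known (\cite{RS}, \cite{D}), as are Lemma \ref{fibre} (\cite{Ho}) and the central extension of $W$ (\cite{B}). We prove what we need of all these.

\section{Simple Lie algebras}

\begin{lemm}\label{codim}
Let $G$ be a simple Lie algebra of dimension $5$ or $6$ over any field of characteristic $p>0$, with a subalgebra $G_{(0)}$ of codimension $1$. Then $p=5$, $G\cong W$, and $G_{(0)}$ is the only subalgebra of codimension $1$.
\end{lemm}
\begin{Proof}
(1) Put $G_{(-1)}:=G$ and $G_{(i+1)}:=\{x\in G_{(i)}\mid[G,x]\subset G_{(i)}\}$ for $i\ge0$. This is a Lie algebra filtration, and it ends in 0 because $G$ is simple. If $u_{-1}$ spans $\gr_{-1}G$, then by construction $\ad u_{-1}:\gr_iG\to\gr_{i-1}G$ is injective for $i\ge0$. So $\gr G$ has a homogeneous basis $u_{-1},\dots,u_r$, where $r=\dim G-2$, with $[u_{-1},u_i]=u_{i-1}$. Applying $\ad u_{-1}$ we find in turn
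$$[u_0,u_i]=iu_i,\qquad[u_1,u_2]=2u_3,\qquad[u_{-1},[u_1,u_3]]=5u_3.$$
If $r=4$, then $[u_1,u_3]=5u_4$, and
$$0=[u_{-1},[u_2,u_3]]=5u_4,\qquad0=[u_{-1},[u_1,u_4]]=9u_4,$$
which is impossible. Hence $r=3$, $[u_1,u_3]=0$ and $p=5$. All products in $\gr G$ are now known, and $u_i\mapsto e_i/(i+1)!$ is an isomorphism $\gr G\cong W$.

(2) A lift of $u_0$ has the distinct eigenvalues $-1,\dots,3$ on $G$, so we may lift each $u_i$ to an eigenvector. The product of the lifts of $u_i$ and $u_j$ lies in $G_{(i+j)}$ and has weight $i+j$. It therefore equals the lift of $[u_i,u_j]$, and $G\cong\gr G$.

(3) Another subalgebra $K$ of codimension 1 is not contained in $G_{(0)}$, and it meets the plane $G_{(2)}$ nontrivially. So $\gr K$ contains $u_{-1}$ and one of $u_2,u_3$. These generate $\gr G$, a contradiction.
\end{Proof}

\begin{theo}\label{closed}
Over an algebraically closed field $F$ of characteristic $p>0$, a simple Lie algebra $G$ with $3<\dim G\le6$ exists only for $p=5$, and then $G\cong W$.
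\end{theo}
\begin{Proof}
(1) Let $G=H\oplus N$ be the Fitting decomposition for a regular element $x$. So $H\ni x$ is nilpotent and $x$ is invertible on $N\ne0$. Since $N+[N,N]$ is an ideal, the $H$-module map $\Lambda^2N\to H$ given by bracket and projection is onto. Hence two of the eigenvalues of $x$ on $N$, counted with multiplicity, have sum 0. All of them together also have sum 0, and none is 0. This excludes $\dim N=1$ and $\dim N=3$, while $\dim N=2$ would give $\dim G=3$. Thus $\dim N\in\{4,5\}$, $\dim G\in\{5,6\}$, and $H$ is abelian.

By Lemma \ref{codim} it suffices to find a subalgebra of codimension 1. For $0\ne\lambda\in G^*$ consider the nonzero alternating form $\omega_\lambda(u,v):=\lambda([u,v])$. Its radical $K_\lambda$ is a subalgebra, and preserves the symplectic form induced on $G/K_\lambda$. If $\omega_\lambda$ has rank 2 and $K_\lambda$ fixes a line in $G/K_\lambda$, then the preimage of that line is a subalgebra of codimension 1.

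(2) Suppose $\dim N=5$, so that $H=Fx$. Take $\lambda$ with kernel $N$. Then $K_\lambda=Fx\oplus R$ with $R\subset N$. The eigenvalues of $x$ on the symplectic space $G/K_\lambda\cong N/R$ come in opposite pairs. So $x$ is invertible of trace 0 on $R$, which has dimension 1 or 3. Therefore $\dim R=3$, and no two of the three eigenvalues on $R$ have sum 0.

Let $\pm c$ be the eigenvalues on the plane $G/K_\lambda$. Then $2c$ and $-2c$ are not both eigenvalues on $R$ (for $p=2$ neither is). Say $-2c$ is not, and let $y\in G/K_\lambda$ be an eigenvector for $c$. An element of $R$ of weight $b$ maps $y$ to a vector of weight $c+b\ne\pm c$, that is, to 0. So $K_\lambda$ fixes $Fy$.

(3) Suppose $\dim N=4$. The argument of (1), applied to all of $H$, shows that the weights of $N$ are $\pm a,\pm b$ with $a,b\in H^*\setminus\{0\}$. Let $N'$ be the projection of $[N,N]$ to $N$. If $N'\ne N$, choose an $H$-invariant hyperplane $N''$ of $N$ containing $N'$. Then $H+N''$ is a subalgebra of codimension 1.

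If $N'=N$, the weights of $N$ occur, with multiplicities, among the weights $0,0,\pm(a+b),\pm(a-b)$ of $\Lambda^2N$. Hence
$$(X^2-a^2)(X^2-b^2)=(X^2-(a+b)^2)(X^2-(a-b)^2).$$
Comparing coefficients gives $b^2=-a^2$ and $5a^4=0$. So $p=5$ and $b=\pm2a$. The four weights are distinct, whence $\ker a$ is central in $G$. Thus $\dim H=1$ and $\dim G=5$.

The forms $\omega_\lambda$ now make up a $\mathbb P^4$ in $\mathbb P(\Lambda^2G^*)=\mathbb P^9$. The forms of rank 2 make up the Grassmannian, of dimension 6. As $4+6\ge9$, the two meet, so some $K_\lambda$ has dimension 3. If $\lambda(K_\lambda)=0$, then $K_\lambda$ fixes the line $(\ker\lambda)/K_\lambda$. Otherwise $K_\lambda$ is not perfect, since $\lambda$ kills $[K_\lambda,K_\lambda]$. It is then solvable and fixes a line by Lie's theorem.
\end{Proof}

\begin{theo}\label{finite}
A simple Lie algebra $L$ of dimension $\le6$ over $k$ is a $3$-dimensional simple algebra over $k$ or over $k'$, or else $p=5$ and $L\cong W$.
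\end{theo}
\begin{Proof}
The centroid $K$ of $L$ is a finite field, and $L\otimes_K\bar k$ is simple. By Theorem \ref{closed}, either $\dim_KL=3$ and $[K:k]\le2$, or $\dim_KL=5$ and $K=k$. In the second case $L\otimes_k\bar k$ has exactly one subalgebra of codimension 1. This subalgebra is Galois stable, hence defined over $k$, and Lemma \ref{codim} applies to $L$.
\end{Proof}

\section{Lie algebras of dimension 3}

Let $\cal M$ consist of the matrices
$$0,\qquad\Id,\qquad\mat0\xi11\ (\xi\in k),\qquad\mat0\eta10,$$
where $\eta$ runs through $0$, $1$ and, if $p>2$, one nonsquare. A nonscalar $2\times2$ matrix is similar to a companion matrix. So $\cal M$ represents the $2\times2$ matrices up to similarity and nonzero scalar factors. It has $q+4$ elements if $p=2$, and $q+5$ otherwise. Let $R_A:=kd\ltimes k^2$, where $k^2$ is abelian and $d$ acts by $A$.

\begin{prop}\label{solv}
Every solvable Lie algebra of dimension $3$ is isomorphic to $R_A$ for exactly one $A\in\cal M$.
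\end{prop}
\begin{Proof}
There is an ideal of codimension 1. If it is $\aff$, the algebra is $\aff\oplus k$, which also has an abelian one. If $A$ is invertible, then $k^2=[R_A,R_A]$, so $R_A$ determines $A$. The three singular $A$ give algebras with a smaller derived algebra, which are abelian, nilpotent but not abelian, and not nilpotent, respectively.
\end{Proof}

We fix a simple algebra $S$ with basis $e,h,f$, and a plane $V$.
\begin{itemize}
\item For $p>2$ let $V=kv_0\oplus kv_1$ and $S=\s(V)$, where
$$hv_0=v_0,\quad hv_1=-v_1,\quad ev_1=v_0,\quad fv_0=v_1,\quad ev_0=fv_1=0.$$
\item For $p=2$ let $V=ke\oplus kf$ and $S=kh\oplus V$, where
$$[h,e]=e,\quad[h,f]=f,\quad[e,f]=h.$$
This is the algebra $W(1;\underline2)^{(1)}$.
\end{itemize}
The group $\SL(V)$ acts on $S$ by automorphisms of determinant 1: by conjugation if $p>2$, and fixing $h$ if $p=2$. The adjoint module is written $\bar S$, with basis $\bar e,\bar h,\bar f$.

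\begin{theo}\label{simple3}
Every nonsolvable Lie algebra of dimension $\le3$ over $k$ is isomorphic to $S$.
\end{theo}
\begin{Proof}
We follow \cite[I.4]{J}. The algebra is perfect with a basis $x_1,x_2,x_3$. The coordinates of $[x_2,x_3],[x_3,x_1],[x_1,x_2]$ form an invertible matrix $B$, which is symmetric because $\tr\ad x_i=0$. A change of basis replaces $B$ by $c\,g^tBg$, and all $c\in k^*$, $g\in\GL(3,k)$ occur. For $p>2$, quadratic forms of given rank over $k$ are classified by their discriminant, which $c$ adjusts. For $p=2$ the matrix $B$ is not alternating, having odd rank. So it can be diagonalised, and all diagonal entries are squares. In both cases we reach $B=\Id$.
\end{Proof}

For $p=3$ and $t\in k$ let $M(t)$ have basis $m_i$ ($i\in\F_3$) and
$$hm_i=2i\,m_i,\qquad em_i=m_{i+1},\qquad fm_i=(t-i(i-1))m_{i-1}.$$
This is an irreducible $S$-module on which $e^3=1$.

\begin{prop}\label{modules}
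Up to isomorphism and twisting by $\Aut S$, the nontrivial irreducible $S$-modules of dimension $\le3$ are $\bar S$, the module $V$ if $p>2$, and the $M(t)$ if $p=3$. No two of these are equivalent.
\end{prop}
\begin{Proof}
Let $M$ be such a module. It is faithful, so its dimension over the field ${\rm End}_SM$ exceeds 1. Hence that field is $k$, and the centre of $U(S)$ acts by scalars. For $x\in S$ we have $\tr x^p=(\tr x)^p=0$ on $M$.

(1) Let $p>2$. The map $x\mapsto x^p-x^{[p]}$ is $p$-semilinear with central values, so $x^p-x^{[p]}=\chi(x)^p$ on $M$ for some $\chi\in S^*$. If $\chi=0$, then $M$ is restricted and is $V$ or $\bar S$. Otherwise taking traces gives $\dim M=p=3$.

The nilpotent elements span $S$, and the nonzero ones are conjugate under $\GL(V)$. After twisting we may thus assume $\chi(e)=1$. Conjugation by $1+se$ fixes $e$ and replaces $h$ by $h-2se$, so we may also assume $\chi(h)=0$. Now $h^3=h$ and $e^3=1$ on $M$. So $M$ has a basis with $hm_i=2im_i$, $em_i=m_{i+1}$ and $fm_i=t_im_{i-1}$. The relation $[e,f]=h$ reads $t_i-t_{i+1}=2i$, that is, $M=M(t_0)$.

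The Casimir element $\Omega=h^2+2(ef+fe)$ is fixed by $\Aut S$ and acts on $M(t)$ as $t$. This separates the $M(t)$ from one another. They differ from $\bar S$ because they are not restricted.

(2) Let $p=2$. As $\mathfrak{gl}(2)$ is solvable, $\dim M=3$. The central element $h^2+h$ has trace 0, so it acts as 0. Thus $h$ is a nonzero idempotent of trace 0, and its kernel is a line $km$. The elements $e,f$ interchange the kernel and the image of $h$. So $m,em,fm$ span a submodule and form a basis. Write $e^2m=\alpha m$, $f^2m=\beta m$ and $efm=fem=\delta m$. Applying $h=ef+fe$ to $em$ and $fm$ gives $\delta=1$ and $\alpha=\beta=0$. So $M$ is unique, and $M\cong\bar S$.
\end{Proof}

We call $M$ {\em exceptional} if $p=2$ and $M=\bar S$, or $p=3$ and $M=V$. Such an $M$ has a nondegenerate form invariant under $S$ and $\SL(V)$. On $V$ it is given by $\langle v_0,v_1\rangle=-\langle v_1,v_0\rangle=1$, and on $\bar S$ by $\langle\bar h,\bar h\rangle=\langle\bar e,\bar f\rangle=\langle\bar f,\bar e\rangle=1$. Define cochains $d_1,d_2,\gamma$ on $S$ with values in $M$ by
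$$d_1(e)=\bar f,\quad d_2(f)=\bar e\quad(p=2),\qquad\quad d_1(e)=v_1,\quad d_2(f)=v_0\quad(p=3),$$
and $\gamma(h,e)=d_1(e)$. In these definitions all other values on basis elements are 0.

\begin{prop}\label{coh}
Let $M$ be an irreducible $S$-module of dimension $\le3$.
\begin{enumerate}
\item If $M$ is not exceptional, then $H^1(S,M)=H^2(S,M)=0$.
\item If $M$ is exceptional, then $H^1(S,M)$ and $H^2(S,M)$ are dual planes, and $\SL(V)$ induces the full special linear group on each. The cocycles $d_1,d_2$ give a basis of $H^1$, and $\gamma$ gives a nonzero class in $H^2$ with annihilator $kd_1$.
\end{enumerate}
\end{prop}
\begin{Proof}
(1) For $M=k$ use perfectness and (H3). For $p>2$ the element $\Omega$ acts as 3 on $V$ and as 8 on $\bar S$. For $p=3$ the central element $e^3$ acts as 1 on $M(t)$. Now (H2) proves the first claim.

(2) Let $p=2$. A derivation of $h$-weight 0 preserves $kh$ and $V$. The defining relations say that it kills $h$ and has trace 0 on $V$. By (H1),
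\begin{equation}\label{outS}
H^1(S,\bar S)=\Out S=\s(V)/k\,\Id,\qquad[d_1,d_2]=\Id_V=\ad h.
\end{equation}
Conjugation by $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(V)$ acts on the classes of $d_2,d_1$ by $\left(\begin{smallmatrix}a^2&b^2\\c^2&d^2\end{smallmatrix}\right)$. As $k$ is perfect, we obtain all of $\SL(2,k)$.

(3) Let $p=3$. Since $V$ has no vector of weight 0, the 1-cochains of weight 0 are spanned by $d_1,d_2$, they are all cocycles, and none but 0 is a coboundary. For $v=sv_0+tv_1$ put $n_v:=\langle v,\cdot\rangle v=s^2e-sth-t^2f\in S$. Attach to a cocycle $d$ the cubic form $v\mapsto\langle v,d(n_v)\rangle$. This rule is $\SL(V)$-equivariant and kills coboundaries, and it sends $d_1,d_2$ to $s^3,t^3$. So $H^1$ is the space of cubes of linear forms on $V$. Again perfectness of $k$ gives all of $\SL(2,k)$.

(4) By (H3), $H^2$ is dual to $H^1$ as an $\SL(V)$-module. The cocycle condition for $\gamma$ is $f\cdot d_1(e)=0$, which holds. The pairing of $\gamma$ with $d_i$ is $\pm\langle d_1(e),d_i(f)\rangle$. This is zero for $i=1$ and nonzero for $i=2$.
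\end{Proof}

In particular, $\SL(V)$ is transitive on the nonzero classes in $H^2$. So for $p=2,3$ there is, up to isomorphism, exactly one nonsplit extension $E$ of $S$ by the exceptional module $M$. Its table is that of $S\ltimes M$ except for
$$[h,e]=e+\bar f\quad(p=2,\ \dim E=6),\qquad[h,e]=-e+v_1\quad(p=3,\ \dim E=5).$$

\section{Nonsolvable Lie algebras of dimension 4 and 5}

The results of this section are proved in a form that also covers dimension 6.

\begin{lemm}\label{fibre}
Let $P$ be centreless. The extensions $0\to P\to L\to Q\to0$ are the algebras
$$L_\varphi=\{(D,x)\in\Der P\oplus Q\mid D+\ad P=\varphi(x)\},$$
where $\varphi:Q\to\Out P$ is a homomorphism. If $P$ is perfect and $Q$ is solvable, then $L_\varphi^{(\infty)}=P$, and $L_\varphi$ determines and is determined by the pair $(Q,\varphi)$ up to isomorphisms of $Q$ and automorphisms of $P$.
\end{lemm}
\begin{Proof}
The action of $L$ on $P$ defines $\varphi$. The natural map $L\to L_\varphi$ is bijective on $P$ and on $Q$, so it is an isomorphism. The last claim holds because isomorphisms preserve $L^{(\infty)}$.
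\end{Proof}

\begin{lemm}\label{perfect}
A nonzero perfect algebra $P$ of dimension $\le6$ is one of the following:
\begin{enumerate}
\item[(a)] $S$, $S\otimes_kk'$, $S\oplus S$, or $W$ $(p=5)$;
\item[(b)] $S\ltimes M$ with $M$ as in Proposition \ref{modules}, or $E$ $(p=2,3)$;
\item[(c)] a nonsplit central extension by $k$ of a $5$-dimensional algebra in (a) or (b).
\end{enumerate}
\end{lemm}
\begin{Proof}
Let $J$ be a maximal ideal. Then $P/J$ is simple, so by Theorems \ref{finite} and \ref{simple3} it is $S$, $S\otimes_kk'$ or $W$. Assume $J\ne0$. If $P/J\cong W$, then $\dim J=1$ and we are in case (c). Otherwise $P/J\cong S$ and $\dim J\le3$. If $J$ is not solvable, then $J\cong S$. As $\Out S$ is zero or abelian (Proposition \ref{coh} and (\ref{outS})), Lemma \ref{fibre} gives $P\cong S\oplus S$.

If $J$ is solvable, let $I$ be maximal among the ideals of $P$ properly contained in $J$. Then $J/I$ is abelian and is an irreducible $S$-module. It is nontrivial, because $P/I$ is perfect and $H^2(S,k)=0$. By Propositions \ref{modules} and \ref{coh}, $P/I$ is in (b). Finally $\dim I\le1$, and $I\ne0$ gives (c).
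\end{Proof}

Put $P_0:=S\ltimes V$ for $p>2$. The nonzero perfect algebras of dimension $\le5$ are thus
\begin{equation}\label{cores}
S,\qquad P_0\ (p>2),\qquad E\ (p=3),\qquad W\ (p=5).
\end{equation}
They are centreless and pairwise nonisomorphic. So Lemma \ref{fibre}, with $P=L^{(\infty)}$, describes every nonsolvable $L$ of dimension $\le6$ that is not perfect.

We begin with $P=S$. For $p=2$ we need the following algebras. Let $T:=kd_1\oplus S\subset\Der S$, which is $W(1;\underline2)$. In $T\ltimes_Ak^n$ the ideal $k^n$ is abelian, $S$ acts on it trivially, and $d_1$ acts by $A$. The algebra $D(\alpha,\beta)=kd_1\oplus kd_2\oplus S\oplus kz$ has the products of $\Der S$ except for
$$[d_1,d_2]=h+\beta z,\qquad[d_1,z]=\alpha z,\qquad[d_2,z]=[S,z]=0.$$

\begin{prop}\label{coreS}
The algebras $L$ with $L^{(\infty)}\cong S$ and $4\le\dim L\le6$ are, without repetition, the sums $S\oplus Q$ with $Q$ solvable and, if $p=2$, the following.
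\begin{center}
\begin{tabular}{c|l|l}
$\dim L$&$\varphi$ of rank $1$&$\varphi$ of rank $2$\\\hline
$4$&$T$&\\
$5$&$T\ltimes_Ak$ \ $(A=0,1)$&$\Der S$\\
$6$&$T\ltimes_Ak^2$ \ $(A\in{\cal M})$, \ $T\oplus\aff$&$D(0,0)$, $D(1,0)$, $D(0,1)$
\end{tabular}
\end{center}
\end{prop}
\begin{Proof}
If $\varphi=0$, then $L=S\oplus Q$. This is always so for $p>2$, where $\Out S=0$. For $p=2$, $\Out S$ is an abelian plane on which $\Aut S$ induces at least the special linear group. Put $I:=\ker\varphi$. The pair $(Q,I)$ is an invariant of $L$, and $Q/I$ is abelian.

(1) If $\varphi$ has rank 1, write $Q=kd\oplus I$. By transitivity we may assume $\varphi(d)=d_1$, so the pair $(Q,I)$ determines $L$. For abelian $I$ the pair amounts to the matrix of $d$ on $I$, up to similarity and a nonzero factor. For $I\cong\aff$ we have $Q=\aff\oplus k$. This gives the middle column.

(2) If $\varphi$ has rank 2, then either $I=0$ and $L=\Der S$, or $I=kz$ and $Q$ has a basis $x,y,z$. If $z$ is central, we may take $[x,y]\in\{0,z\}$. If not, choose $x,y$ with $[x,z]=z$ and $[y,z]=0$, and add a multiple of $z$ to $y$ to get $[x,y]=0$. These three algebras $Q$ are nonisomorphic. In each of them, rescaling $y$ (and $z$, if $[x,y]=z$) gives automorphisms with arbitrary determinant on $Q/I$. Together with $\SL(V)$ they allow us to assume $\varphi(x)=d_1$ and $\varphi(y)=d_2$. This gives the last column.
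\end{Proof}

Combining (\ref{cores}) with Proposition \ref{coreS} we obtain the following.

\begin{theo}\label{dim45}
A nonsolvable Lie algebra of dimension $4$ or $5$ over $k$ is isomorphic to exactly one of the following.
\begin{enumerate}
\item Dimension $4$: \ $S\oplus k$; \ and $T$ if $p=2$.
\item Dimension $5$: \ $S\oplus k^2$ and $S\oplus\aff$; \ $T\ltimes_0k$, $T\ltimes_1k$ and $\Der S$ if $p=2$; \ $P_0$ if $p>2$; \ $E$ if $p=3$; \ $W$ if $p=5$.
\end{enumerate}
\end{theo}

For dimension 6 we still need the derivations and central extensions of the 5-dimensional algebras in (\ref{cores}). For $p=3$ we regard $d_1,d_2$ as derivations of $P_0$ and of $E$ that vanish on $V$.

\begin{prop}\label{der}
Let $P$ be perfect of dimension $5$. The $6$-dimensional algebras $L$ with $L^{(\infty)}\cong P$ are, without repetition, $P\oplus k$ and the following.
\begin{enumerate}
\item For $P=P_0$: \ $\mathfrak{gl}(V)\ltimes V$, and also $kd_1\ltimes P_0$ if $p=3$.
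\item For $P=E$: \ $kd_1\ltimes E$ and $kd_2\ltimes E$.
\end{enumerate}
\end{prop}
\begin{Proof}
By Lemma \ref{fibre} we must find the orbits of $\Aut P$ on the lines of $\Out P$.

(1) A derivation of $W$ of $e_0$-weight 0 is diagonal, say $De_i=c_ie_i$. Subtracting a multiple of $\ad e_0$, we may assume $c_{-1}=0$. The products $[e_{-1},e_i]$ then give $c_i=c_{i-1}$ for all $i\ge0$. So $\Out W=0$ by (H1).

(2) Let $D$ be a derivation of $P=P_0$ or $E$. The induced map $V\to P/V$ is a homomorphism of $S$-modules, hence zero. As $\Out S=0$, we may subtract an inner derivation and assume $D(P)\subset V$. Then $D|_V$ commutes with $S$, so it is a scalar $c$. The trace $2c$ of $D$ on $V$ depends only on the class of $D$.

If $c\ne0$, then $\ker D$ is a subalgebra complementary to $V$. So $P=P_0$ and $L\cong\mathfrak{gl}(V)\ltimes V$. If $c=0$, then $D$ is a cocycle $S\to V$, and it is inner exactly when it is a coboundary. It remains to consider the lines of $H^1(S,V)$, so $p=3$.

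(3) An automorphism of $P$ restricts to some $g\in\GL(V)$, induces conjugation by $g$ on $S$, and acts on $H^1(S,V)$ as $g$ does. The $g$ that occur are those fixing the class of the extension in $H^2(S,V)$. For $P_0$ all $g$ occur, and there is one orbit of lines by Proposition \ref{coh}.

For $E$ these $g$ fix the class of $\gamma$. They preserve the pairing up to a scalar, hence preserve the annihilator $kd_1$. Those in $\SL(V)$ induce all transvections with axis $kd_1$, and these permute the other lines transitively. So there are two orbits, those of $kd_1$ and $kd_2$.
\end{Proof}

Let $\widehat W=W\oplus kz$ have central $z$ and the table of $W$ except for $[e_2,e_3]=z$. For $P=P_0$ or $E$, let $\widehat P(\alpha,\beta)=P\oplus kz$ have central $z$ and the table of $P$ except for
$$[e,v_0]=\alpha z,\qquad[v_0,v_1]=\beta z.$$

\begin{prop}\label{central}
The nonsplit central extensions by $k$ of the $5$-dimensional perfect algebras are, without repetition,
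$$\widehat P_0(0,1)\ \ (p>2),\qquad\widehat P_0(1,0),\ \widehat E(1,0)\ \ (p=3),\qquad\widehat W\ \ (p=5).$$
\end{prop}
\begin{Proof}
(1) Write $h:=e_0$ if $P=W$. In each case $P=kh\oplus N$, where $h$ has four nonzero eigenvalues on $N$ with sum 0. So no three of them have sum 0. A 2-cochain $c$ of weight 0 satisfies $c(h,\cdot)=0$, and the cocycle condition needs checking only on triples $h,x,y$. There it says that $c$ is $h$-invariant. The coboundaries of weight 0 form a line, whose nonzero members do not vanish on $(e,f)$, or on $(e_{-1},e_1)$ for $W$. By (H1), $H^2(P,k)$ is the space of $h$-invariant alternating forms on $N$ that vanish on this pair.

For $W$ the only free value is $c(e_2,e_3)$. For $P_0$ with $p>3$ it is $c(v_0,v_1)$. For $p=3$ the candidates are
$$\alpha=c(e,v_0),\qquad\alpha'=c(f,v_1),\qquad\beta=c(v_0,v_1).$$
In $E$ we have $[h,e]=-e+v_1$, so invariance means $c(v_1,f)=c(v_1,v_0)=0$, and only $\alpha$ is free. In these three cases $\dim H^2=1$, and we get one algebra each.

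(2) For $P_0$ with $p=3$ all three values are free. If $\beta\ne0$, the automorphism $\Id+\beta^{-1}(\alpha d_1-\alpha'd_2)$ of $P_0$ fixes $h$ and changes $\alpha,\alpha'$ to 0. After correcting $c(e,f)$ by a coboundary and rescaling $z$, we have $\widehat P_0(0,1)$. If $\beta=0$, then $c$ is given by a 1-cocycle $S\to V^*\cong V$. As $\SL(V)$ is transitive on the nonzero classes of $H^1(S,V)$, we get one algebra, $\widehat P_0(1,0)$.

(3) Each extension determines $P$ as its quotient by the centre. The radical of $\widehat P_0(1,0)$ is abelian, and that of $\widehat P_0(0,1)$ is not.
\end{Proof}

\section{Nonsolvable Lie algebras of dimension 6}

\begin{theo}\label{even}
Let $p=2$. A nonsolvable Lie algebra of dimension $6$ over $k$ is isomorphic to exactly one of the following.
\begin{enumerate}
\item The perfect algebras $S\oplus S$, \ $S\otimes_kk'$, \ $S\ltimes\bar S$, \ $E$.
\item $S\oplus R_A$ with $A\in\cal M$.
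\item $T\ltimes_Ak^2$ with $A\in\cal M$, and $T\oplus\aff$.
\item $D(0,0)$, \ $D(1,0)$, \ $D(0,1)$.
\end{enumerate}
\end{theo}

\begin{theo}\label{odd}
Let $p>2$. A nonsolvable Lie algebra of dimension $6$ over $k$ is isomorphic to exactly one of the following.
\begin{enumerate}
\item The perfect algebras $S\oplus S$, \ $S\otimes_kk'$, \ $S\ltimes\bar S$, \ $\widehat P_0(0,1)$.
\item $S\oplus R_A$ with $A\in\cal M$.
\item $P_0\oplus k$ and $\mathfrak{gl}(V)\ltimes V$.
\item If $p=5$: the perfect algebra $\widehat W$, and $W\oplus k$.
\item If $p=3$:
\begin{enumerate}
\item the perfect algebras $S\ltimes M(t)$ with $t\in k$, \ $\widehat P_0(1,0)$, \ $\widehat E(1,0)$;
\item $kd_1\ltimes P_0$, \ $E\oplus k$, \ $kd_1\ltimes E$, \ $kd_2\ltimes E$.
\end{enumerate}
\end{enumerate}
\end{theo}
\begin{Proof}
We prove both theorems together. If $L$ is not perfect, its invariant $L^{(\infty)}$ is one of the algebras (\ref{cores}). Propositions \ref{solv}, \ref{coreS} and \ref{der} then list the possibilities without repetition.

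The perfect $L$ are given by Lemma \ref{perfect} and Proposition \ref{central}. In case (a) of the lemma the radical is zero, and $S\otimes_kk'$ is simple while $S\oplus S$ is not. In case (b) the centre is zero and the radical is not. The radical as a module up to twisting, together with whether the extension splits, separates these algebras (Proposition \ref{modules}). In case (c) the centre is nonzero, and Proposition \ref{central} separates the algebras.
\end{Proof}

The numbers of isomorphism classes of nonsolvable Lie algebras over $k$ are therefore as follows.
\begin{center}
\begin{tabular}{l|c|c|c|c}
&$\dim3$&$\dim4$&$\dim5$&$\dim6$\\\hline
$p=2$&1&2&5&$2q+16$\\
$p=3$&1&1&4&$2q+17$\\
$p=5$&1&1&4&$q+13$\\
$p>5$&1&1&3&$q+11$
\end{tabular}
\end{center}

We close with the differences from \cite{St}, whose numbering is used in the following paragraphs.

\medskip
For $p=2$ the total given there is $2q+15$. Two algebras must be added and one removed.
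\begin{enumerate}
\item $D(0,1)$ is missing from Theorem 5.1(2). Its quotient by $S$ is the Heisenberg algebra, so it does not split over its radical $kz$.
\item The value $\xi=0$ is missing from Theorem 5.1(3a). It gives $T\ltimes_Ak^2$ with $A$ a rank one idempotent.
\item The two algebras of Theorem 5.1(3b) are both $T\oplus\aff$, since every derivation of $\aff$ is inner.
\end{enumerate}

For $p=3$ the total given there is $19+q+\nu$, where $\nu$ is the number of values of $t^3+t^2$ on $k$. Two entries must be removed, and $\nu$ must be replaced by $q$.
\begin{enumerate}
\item The table with $\beta=1$ in Proposition 4.5, which would be $\widehat E(0,1)$, is not a Lie algebra. In it $[h,[e,v_0]]=0$, while $[[h,e],v_0]+[e,[h,v_0]]=-z$.
\item Cases 4 and 5 of Theorem 5.3 are $\widehat P_0(0,1)$ and $\widehat P_0(1,1)$. They are isomorphic, as one sees on replacing $e$ by $e+v_1$ in the second.
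\item Theorem 5.3(3a) counts one algebra for each orbit of characters, but the character does not determine the module. On $M(t)$ one has $f^3=t^3+t^2$. So $M(0)$ and $M(-1)$ have the same character, although $S\ltimes M(0)\not\cong S\ltimes M(-1)$.
\end{enumerate}

For $p=5$ the lists agree. The total $q+12$ stated in \cite{St} is a miscount, as Theorems 5.2 and 5.3 there contain $q+13$ algebras.

\end{document}
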